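\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}

\noindent{\bf\LARGE Splitting of modules of finite length, with application to Roth's theorems}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf\large Abstract}
\medskip

Let $R$ be any ring, and let $0\to A\to B\to C\to 0$ be an exact sequence of $R$-modules of finite length. We prove that the sequence splits as soon as $B\cong A\oplus C$. Thus Miyata's splitting theorem holds for modules of finite length with no hypothesis on the ring. More generally, a chain of proper degenerations of modules of length $n$ has at most $(4^{n-1}-1)/3$ steps. There is no polynomial bound, even for finite-dimensional algebras. We extend the splitting theorem to finitely presented modules over semiprimary rings. We also prove Roth's solvability criterion for arbitrary systems of twisted Sylvester equations over such rings, and in particular over all division rings and all artinian rings.

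\medskip
\noindent{\bf\large Splitting and degeneration (introductory remarks)}
\medskip

Call an exact sequence $0\to A\to B\to C\to 0$ \emph{apparently split} if $B$ is isomorphic to $A\oplus C$, by an isomorphism which need have nothing to do with the maps in the sequence. Miyata \cite{Mi} proved that an apparently split sequence of finitely generated modules over a commutative noetherian ring is split. The basic case is that of finite length, which is settled by counting lengths in the exact sequence
$$0\to\Hom(C,A)\to\Hom(C,B)\to\Hom(C,C).$$
The same count works over an Artin algebra. Guralnick \cite{Gu1} took up the question of which rings have this splitting property. He proved it for finitely presented modules over every commutative ring, and obtained partial results for noncommutative rings.

For modules of finite length over a general ring there is nothing to count, since the groups above need not have finite length over the center. As far as we know, the question has remained open in this setting, even for artinian rings. We answer it: \emph{over any ring, an apparently split sequence of modules of finite length is split} (\ref{main}). Neither chain condition suffices by itself (\ref{ex1}).

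The proof goes through a stronger statement. A module $N$ of finite length is a \emph{degeneration} of $M$ if there is an exact sequence
$$0\to Z\to Z\oplus M\to N\to 0$$
with $Z$ of finite length (see \cite{Rin}). The degeneration is \emph{proper} if $M\not\cong N$. For a finite-dimensional algebra over an algebraically closed field, theorems of Riedtmann \cite{Rie} and Zwara \cite{Z2} identify this relation with inclusion of orbit closures. In that case $\dim\End(M)$ increases with each proper degeneration, so a chain of proper degenerations of modules of length $n$ has fewer than $n^2$ steps. For Artin algebras the relation is still a partial order \cite{Z1}, but the bound obtained by counting depends on the algebra.

We show that over any ring such a chain has at most $(4^{n-1}-1)/3$ steps (\ref{chains}). On the other hand, for $n=\binom{m+2}{2}$ we construct a chain with $2^m-1$ steps, over a finite-dimensional algebra over an imperfect field (\ref{long}).

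The method is to carry a composition series along the chain. That composition series can be carried along a degeneration was shown by Nornes and Oppermann \cite{NO}. To each interval of the series we attach one bit of information: whether some endomorphism preserving the series kills the first factor of the interval but not the last. On a shortest interval where a degeneration is nontrivial, this bit must change from ``no'' to ``yes''. This replaces the dimension count. It is similar in spirit to the entry-by-entry reduction of matrices over a field in Belitskii's algorithm (see \cite{Se}).

\medskip
\noindent{\bf\large Matrix equations (introductory remarks)}
\medskip

Roth \cite{Ro} proved that over a field the equation $AX-XB=C$ (respectively $AX-YB=C$) is solvable if and only if
$$\begin{pmatrix}A&C\\0&B\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}A&0\\0&B\end{pmatrix}$$
are similar (respectively equivalent). Gustafson \cite{Gs} extended this to commutative rings. Guralnick \cite{Gu1,Gu2} connected Roth's theorems with apparently split sequences, and proved them for finite sets of matrices over commutative rings. For single equations over special classes of noncommutative rings, see \cite{Gu1,GZ,Ha}.

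Coupled systems over a field were treated by Dmytryshyn and K{\aa}gstr\"om \cite{DK}. The most general result we know for systems over a division ring is that of Dmytryshyn, Futorny, Klymchuk and Sergeichuk \cite{DFKS}. It assumes that the division ring is finite-dimensional over its center, and allows the unknowns to be twisted by involutions. These restrictions come from the proof, which is a dimension count in the manner of Flanders and Wimmer \cite{FW}.

We prove the criterion over every semiprimary ring, for systems of any number of equations, twisted by arbitrary ring endomorphisms (\ref{systems}). The coefficients may also be taken from an arbitrary bimodule (\ref{bimodule}). Both statements are cases of a theorem on derivations (\ref{derivation}).

\medskip
\noindent{\bf Conventions}
\begin{itemize}
\item Rings are associative with $1$. Subrings contain $1$, and ring homomorphisms preserve it.
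\item $R$ is any ring. In \S\S1--3, modules are $R$-modules and all maps are $R$-linear. Fitting's lemma and the Krull--Schmidt theorem are used freely.
\item A ring $S$ is \emph{semiprimary} if its radical $J(S)$ is nilpotent and $S/J(S)$ is semisimple. Examples are left or right artinian rings, endomorphism rings of modules of finite length, and endomorphism rings of finitely generated projective modules over semiprimary rings (see \cite{AF}).
\end{itemize}

\section{Lattices}

We begin by describing degenerations in terms of power series. This description is essentially known (compare \cite{Yo,Z2}); we check that it needs no assumption on $R$.

Let $M$ be a module of finite length. Write $M[[t]]$ and $M((t))$ for the modules of formal power series and formal Laurent series with coefficients in $M$. We identify $M$ with the module of constant series.

\begin{definition}
A \emph{lattice} for $M$ is a submodule $L\subset M((t))$ such that $tL\subset L$ and $t^aM[[t]]\subset L\subset t^{-a}M[[t]]$ for some $a\geq0$. Its \emph{reduction} is $N=L/tL$. The projection is denoted by $\pi:L\to N$.
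\end{definition}

Multiplication by a power of $t$ carries a lattice isomorphically onto another lattice. We will often use this to normalize $L$.

\begin{lemma}\label{simple}
If $M$ is simple, every lattice for $M$ has the form $t^rM[[t]]$.
\end{lemma}

\begin{proof}
Normalize so that $L\subset M[[t]]$ and $L\not\subset tM[[t]]$. Since $M$ is simple, $L+tM[[t]]=M[[t]]$. By iteration $L+t^aM[[t]]=M[[t]]$ for all $a\geq1$, so $L=M[[t]]$.
\end{proof}

\begin{lemma}\label{RZ}
The degenerations of $M$ are, up to isomorphism, the reductions of the lattices for $M$. If $\pi:L\to N$ has a section, then $N\cong M$.
\end{lemma}

\begin{proof}
Let $L$ be a lattice, normalized so that $L\supset M[[t]]$. Put $Z=L/M[[t]]$ and $Y=L/tM[[t]]$; both have finite length. The constant coefficient is a retraction of $Y$ onto $M$, so $Y\cong Z\oplus M$. There is also an exact sequence
$$0\to Z\xrightarrow{\ t\ }Y\to N\to0,$$
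so $N$ is a degeneration of $M$. A section of $\pi$ splits this sequence. Then $Z\oplus M\cong Z\oplus N$, and hence $M\cong N$.

Conversely, let $N$ be the cokernel of an injection $(f,g):Z\to Z\oplus M$, with $Z$ of finite length. Write $Z=Z_0\oplus Z_1$, where $f$ is nilpotent on $Z_0$ and invertible on $Z_1$. Then $Z\oplus M=(f,g)(Z_1)\oplus(Z_0\oplus M)$, so we may discard $Z_1$ and assume that $f$ is nilpotent. Define
$$\iota:Z\to t^{-1}M[t^{-1}],\qquad \iota(z)=\sum_{i\geq0}g(f^iz)\,t^{-i-1}.$$
The kernel of $\iota$ is stable under $f$ and killed by $g$. Since $f$ is nilpotent and $\Ker f\cap\Ker g=0$, this kernel is zero. We have $t\iota(z)=\iota(fz)+g(z)$. Hence $L=\iota(Z)\oplus M[[t]]$ is a lattice, and its reduction is $\Coker(f,g)=N$.
\end{proof}

\begin{example}\label{extlattice}
If $A$ is a submodule of $M$, then $L=A+tM[[t]]$ is a lattice with reduction $A\oplus t(M/A)$. Suppose that $\pi$ has a section. Restricting it to $t(M/A)$ and taking the coefficient of $t$, we obtain a section of $M\to M/A$.
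\end{example}

\section{Flagged modules}

A \emph{flagged module} is a module $M$ of finite length $n\geq1$, together with a composition series $0=M_0\subset\cdots\subset M_n=M$. Throughout this section $M$ is flagged, and $L$ is a lattice for $M$ with reduction $N$. Put
$$L_k=L\cap M_k((t)),\qquad N_k=\pi(L_k).$$
Since $tL\cap M_k((t))=tL_k$, we have $N_k=L_k/tL_k$. For $i<j$, the module $L_j/L_i$ is a lattice for $M_j/M_i$, with reduction $N_j/N_i$. So by (\ref{simple}) the $N_k$ form a composition series, and $N$ too is flagged.

We filter $M((t))$ by the submodules $M_k((t))$. A map between filtered modules is \emph{filtered} if for each $k$ it sends the $k$th term into the $k$th term. A filtered map between flagged modules of length $n$ induces a map on each of the $n$ composition factors, and each induced map is zero or bijective.

\begin{lemma}\label{fitting}
Let $u$ be a filtered endomorphism of $N$. There is a filtered endomorphism $v$ such that $uv=vu$, and such that $uv$ is the identity on each composition factor on which $u$ is nonzero.
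\end{lemma}

\begin{proof}
Write $N=\Ker(u^n)\oplus u^n(N)$. Let $v$ be zero on the first summand and $u^{-1}$ on the second. The Fitting decomposition of each $N_k$ is induced by that of $N$, so $v$ is filtered. On a factor where $u$ is bijective, the equation $uv\,u^n=u^n$ gives $uv=1$.
\end{proof}

\begin{lemma}\label{split}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] There is a filtered map $\sigma:N\to L$ with $\pi\sigma=1$.
\item[\rm(b)] There is a filtered map $\rho:M((t))\to N$ with $\rho|_L=\pi$.
\item[\rm(c)] There is an isomorphism $\alpha:N((t))\to M((t))$ which commutes with $t$, maps $N_k[[t]]$ onto $L_k$ for every $k$, and satisfies $\pi\alpha|_N=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Given (c), note that $\alpha$ maps $N_k((t))$ onto $M_k((t))$. Take $\sigma=\alpha|_N$, and let $\rho$ be the constant coefficient of $\alpha^{-1}$.

For the converses, observe that the filtration $\{t^iL_k\}_{i\in\Z}$ of $M_k((t))$ is exhaustive and defines the $t$-adic topology, so it is separated and complete. The same is true of the filtration $\{t^iN_k[[t]]\}$ of $N_k((t))$. A map which respects these two filtrations and is bijective on their graded pieces is therefore bijective on each term.

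Given $\sigma$, put $\alpha(\sum x_it^i)=\sum t^i\sigma(x_i)$. This sends $t^iN_k[[t]]$ into $t^iL_k$, and induces the identity of $N_k$ on each graded piece. So (c) holds.

Given $\rho$, put $\beta(x)=\sum_i\rho(t^{-i}x)\,t^i$. If $x\in t^jL_k$, then all coefficients lie in $N_k$, those with $i<j$ vanish, and the coefficient of $t^j$ is $\pi(t^{-j}x)$. Also $\beta$ commutes with $t$. So $\beta$ is bijective, and $\alpha=\beta^{-1}$ satisfies (c).
\end{proof}

\begin{definition}
The lattice $L$ \emph{splits} if the conditions of (\ref{split}) hold. A flagged module is \emph{separated} if it has a filtered endomorphism which is zero on the first composition factor and nonzero on the last.
\end{definition}

Both notions depend on the flag. For the rest of the section let $n\geq2$, and put
$$M'=M_{n-1},\quad L'=L_{n-1},\quad N'=N_{n-1},$$
$$M''=M/M_1,\quad L''=L/L_1,\quad N''=N/N_1.$$
These modules carry the induced filtrations, indexed by $0,\dots,n$. After deleting a repeated term, we may regard $M'$ and $M''$ as flagged modules of length $n-1$, with lattices $L'$ and $L''$. The letter $q$ denotes any of the projections $M\to M''$, $M((t))\to M''((t))$, $N\to N''$.

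The next proposition is the main step of the paper.

\begin{prop}\label{key}
Assume that $L'$ and $L''$ split.
\begin{itemize}
\item[\rm(a)] If $M$ is separated, then $L$ splits and $N$ is separated.
\item[\rm(b)] If $L$ does not split, then $N$ is separated.
\end{itemize}
\end{prop}

Two lemmas are needed first.

\begin{lemma}\label{top}
Assume that $L'$ splits. Then there is a filtered map $\phi:M\to N$ which is nonzero on the last factor. If there is also a filtered map $\theta:N\to M$ which is nonzero on the last factor, then $L$ splits.
\end{lemma}

\begin{proof}
By (\ref{simple}), we may normalize so that $L/L'=(M/M')[[t]]$. Choose $\sigma'$ and $\alpha'$ for $L'$ as in (\ref{split}), and let $T=\alpha'(t^{-1}N'[t^{-1}])$. Then $M'((t))=L'\oplus T$, and the two projections are filtered. By the normalization,
$$M\ \subset\ L+M'((t))\ =\ L\oplus T.$$
Let $\tilde\phi:M\to L$ be the projection along $T$. It is filtered, since on $M'$ it agrees with the projection of $M'((t))$ onto $L'$. Moreover $\tilde\phi(x)\equiv x$ modulo $M'((t))$. Hence $\phi=\pi\tilde\phi$ is nonzero on the last factor.

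Now suppose that $\theta$ is given. Apply (\ref{fitting}) to $u=\phi\theta$, and let $e=uv$. Then $e$ is the identity on the last factor, so $1-e$ maps $N$ into $N'$. The filtered map
$$\sigma=\tilde\phi\,\theta v+\sigma'(1-e):N\to L$$
satisfies $\pi\sigma=e+(1-e)=1$.
\end{proof}

\begin{lemma}\label{bottom}
Assume that $L''$ splits. If there is a filtered map $\phi:M\to N$ which is nonzero on the first factor, then $L$ splits.
\end{lemma}

\begin{proof}
This time normalize so that $L_1=M_1[[t]]$. Choose $\rho''$ and $\alpha''$ for $L''$ as in (\ref{split}), and let $T=\alpha''(N''[t^{-1}])$. Then $M''((t))=tL''\oplus T$, with filtered projections. Let $P=q^{-1}(T)\subset M((t))$. Since $q$ maps $tL_k$ onto the $k$th term of $tL''$, we get
$$M_k((t))=tL_k+\bigl(P\cap M_k((t))\bigr)\qquad(1\leq k\leq n).$$
Also $tL\cap P=tL_1=tM_1[[t]]$. So there is a well-defined filtered map $\tilde\psi:M((t))\to M$ which vanishes on $tL$ and sends each element of $P$ to its constant coefficient. Its restriction to $L$ has the form $\psi\pi$, with $\psi:N\to M$ filtered. Since $M_1\subset P\cap L$, the map $\psi$ is nonzero on the first factor.

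Apply (\ref{fitting}) to $u=\phi\psi$, and let $e=vu$. Then $e$ is the identity on $N_1$, so $1-e=wq$ for a filtered map $w:N''\to N$. The filtered map
$$\rho=v\phi\,\tilde\psi+w\rho''q:M((t))\to N$$
restricts on $L$ to $e\pi+(1-e)\pi=\pi$. Thus (\ref{split}b) holds.
\end{proof}

\begin{proof}[Proof (of \ref{key})]
Let $\phi:M\to N$ be the map given by (\ref{top}). A filtered section $N''\to L''$ induces an injection $N/N'\to(M/M')((t))$. So one of its coefficients is a filtered map $\chi:N''\to M''$ which is nonzero on the last factor.

(a) If $M$ is separated, there is a filtered map $\epsilon:M''\to M$ which is nonzero on the last factor. Then $\theta=\epsilon\chi q:N\to M$ is zero on the first factor and nonzero on the last. By (\ref{top}), $L$ splits. The endomorphism $\phi\theta$ shows that $N$ is separated.

(b) If $L$ does not split, then $\phi(M_1)=0$ by (\ref{bottom}). So $\phi$ induces a filtered map $\bar\phi:M''\to N$. The endomorphism $\bar\phi\chi q$ shows that $N$ is separated.
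\end{proof}

\section{The splitting theorem}

\begin{theorem}\label{main}
Let $R$ be any ring, and let $0\to A\to B\to C\to0$ be an exact sequence of $R$-modules of finite length. If $B\cong A\oplus C$, then the sequence splits.
\end{theorem}

Put $b_n=(4^{n-1}-1)/3$, so that $b_1=0$ and $b_n=4b_{n-1}+1$.

\begin{theorem}\label{chains}
Let $R$ be any ring. Let $M^0,\dots,M^r$ be $R$-modules of length $n\geq1$, such that each $M^i$ is a proper degeneration of $M^{i-1}$. Then $r\leq b_n$.
\end{theorem}

Both theorems come from a single statement about lattices. By a \emph{flagged chain} we mean a sequence of flagged modules $M^0,\dots,M^r$, together with a lattice $L^i$ for $M^{i-1}$ and an isomorphism of flagged modules $L^i/tL^i\cong M^i$, for $1\leq i\leq r$. If such data are given without flags, we can make them into a flagged chain: choose any composition series of $M^0$, and give $M^1,M^2,\dots$ in turn the induced series.

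\begin{prop}\label{count}
In a flagged chain of modules of length $n$, at most $b_n$ of the lattices fail to split.
\end{prop}

\begin{proof}
For $n=1$, use (\ref{simple}). Let $n\geq2$. The lattices $(L^i)'$ form a flagged chain of modules of length $n-1$, and so do the lattices $(L^i)''$. By induction, there are at most $2b_{n-1}$ indices $i$ for which $(L^i)'$ or $(L^i)''$ fails to split. The other indices fall into at most $2b_{n-1}+1$ runs of consecutive integers.

Suppose that $i$ is the first index in some run for which $L^i$ fails to split. Then $M^i$ is separated, by (\ref{key}b). By repeated use of (\ref{key}a), all later lattices in that run split. So the total number of failures is at most $2b_{n-1}+(2b_{n-1}+1)=b_n$.
\end{proof}

\begin{proof}[Proof (of \ref{main})]
We may assume that $B$ has length $n\geq1$. Let $L=A+tB[[t]]$, as in (\ref{extlattice}). By hypothesis there is an isomorphism $L/tL\cong B$. Form a flagged chain with $b_n+1$ steps in which every module is $B$ and every lattice is $L$; only the flags vary. By (\ref{count}), $L$ splits with respect to one of these flags. In particular $\pi$ has a section, and hence so does $B\to C$.
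\end{proof}

\begin{proof}[Proof (of \ref{chains})]
By (\ref{RZ}), the modules fit into a flagged chain in which no lattice splits. Apply (\ref{count}).
\end{proof}

A cycle of proper degenerations could be traversed indefinitely. Hence:

\begin{corollary}
Over any ring, degeneration generates a partial order on the isomorphism classes of modules of finite length.
\end{corollary}

\begin{remark}
By a theorem of Gabriel (\cite{Ga}, Ch.~IV), an essentially small abelian category whose objects have finite length is equivalent to the category of discrete modules of finite length over a pseudo-compact ring. Apply this to the subquotients of finite direct sums of the objects involved. It follows that (\ref{main}) and (\ref{chains}) hold for objects of finite length in any abelian category.
\end{remark}

\section{Examples}

We first show that both chain conditions are needed in (\ref{main}). These two examples are elementary, and we make no claim of novelty for them.

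\begin{example}\label{ex1}
Let $O=\Z_{(p)}$. The $O$-linear maps $P\to Q$ from an $O$-module to a $\Q$-vector space are the modules over a triangular matrix ring, which is semiperfect. Let $X=(O\hookrightarrow\Q)$ and $Y=(O\to0)$, and let $h:X\to Y$ be the projection. Both modules are noetherian and finitely presented. The sequence
$$0\to X\xrightarrow{(p,\,h)}X\oplus Y\xrightarrow{(h,\,-p)}Y\to0$$
is exact. It does not split, because $\Hom(Y,X)=0$ and $p$ is not invertible on $Y$.

Now use instead the maps $Q\to P$. Let $X=(\Q\to\Q/O)$ and $Y=(0\to\Q/O)$, and let $h:Y\to X$ be the inclusion. Then
$$0\to Y\xrightarrow{(h,\,p)}X\oplus Y\xrightarrow{(p,\,-h)}X\to0$$
is an exact sequence of artinian modules. It does not split, because $\Hom(X,Y)=0$ and $p$ is not invertible on $Y$.
\end{example}

\begin{example}
Here is an example over a two-sided noetherian domain, modelled on the Koszul sequence on the punctured plane. Let $W=\Q\langle\xi,\eta\rangle/(\xi\eta-\eta\xi-1)$ be the Weyl algebra. Let $R=W[x,y]$, let $f=x\xi+y\eta-1$, and let $M=R/Rf$. The resolution $0\to R\to R\to M\to0$ is free over $\Q[x,y]$, and $f\equiv-1$ modulo $(x,y)$. So the Koszul complex
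$$0\to M\xrightarrow{(x,\,y)}M\oplus M\xrightarrow{(y,\,-x)}M\to0$$
is exact.

We have $M[1/x]=\Q[x^{\pm1},y][\eta]$, with $\xi$ acting as $\partial/\partial\eta+(1-y\eta)/x$. Hence every endomorphism of $M[1/x]$ is multiplication by an element of $\Q[x^{\pm1},y]$. Likewise every endomorphism of $M[1/y]$ lies in $\Q[x,y^{\pm1}]$. So each endomorphism of $M$ acts on $M[1/xy]$ as a unique element of $\Q[x,y]$. A splitting of the sequence would therefore put $1$ in the ideal $(x,y)$ of $\Q[x,y]$, which is impossible.
\end{example}

Next we show that no polynomial in $n$ can replace $b_n$ in (\ref{chains}).

\begin{theorem}\label{long}
For each $m\geq1$ there is a finite-dimensional algebra over a field, with three simple modules, which has a chain of $2^m-1$ proper degenerations of modules of length $\binom{m+2}{2}$.
\end{theorem}

The chain will imitate a binary counter. Fix a prime $p>m$, and let
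$$E=\F_p(s,u_1,\dots,u_m,v_1,\dots,v_m)$$
be a field of rational functions. Put $z_i=u_i+v_is$, and consider the subfields
$$k=E^p,\qquad K=k(z_1,\dots,z_m),\qquad F=k(u_1,\dots,u_m,v_1,\dots,v_m).$$
Then $1,s,\dots,s^{p-1}$ is a basis of $E$ over $F$. The monomials in $s$, the $v_i$ and the $z_i$, with all exponents less than $p$, form a basis of $E$ over $k$. Let $E_d$ be the $F$-span of $1,s,\dots,s^d$. Let $K_d$ be the $k$-span of the monomials in the $z_i$ of degree at most $d$, with $K_d=0$ for $d<0$.

\begin{lemma}\label{conductor}
For $1\leq c,d\leq m$, we have $\{h\in K: hE_{c-1}\subset E_{d-1}\}=K_{d-c}$.
\end{lemma}

\begin{proof}
Each $z_i$ lies in $E_1$, which gives one inclusion. Conversely, let $h\neq0$ belong to the left side. Then $h$ is a polynomial in $s$ over $F$ of some degree $r\leq d-1$. If $r>d-c$, then $s^{d-r}\in E_{c-1}$, while $hs^{d-r}$ has degree $d<p$. This is impossible, so $r\leq d-c$.

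Let $\delta$ be the $F$-derivation of $E$ with $\delta s=1$. Then $\delta z_i=v_i$ and $\delta v_i=0$, so
$$0=\delta^{r+1}h=\sum_{|\gamma|=r+1}\frac{(r+1)!}{\gamma!}\;v^\gamma\,\frac{\partial^{\gamma}h}{\partial z^\gamma}.$$
Since $r+1<p$, the multinomial coefficients are nonzero, and the $v^\gamma$ are linearly independent over $K$. So all derivatives of $h$ of order $r+1$ vanish. Expanding $h$ in monomials in the $z_i$ with exponents less than $p$, we conclude that $h\in K_r$.
\end{proof}

\begin{proof}[Proof (of \ref{long})]
Consider triples $(P,Q,U)$ of finite-dimensional vector spaces over $k$, $K$, $F$ respectively, equipped with a $k$-linear map $P\to Q$ and an $F$-linear map $U\to E\otimes_KQ$. To give the second map is to give a $K$-linear map $\Hom_K(E,K)\otimes_FU\to Q$. So these triples are the finitely generated modules over a finite-dimensional triangular $k$-algebra with three simple modules. The length of a triple is the sum of its three dimensions.

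For $1\leq d\leq m$, let $X_d=(0,K,E_{d-1})$, with the inclusion $E_{d-1}\to E$. By (\ref{conductor}), $\Hom(X_c,X_d)=K_{d-c}$. For $x=(x_1,\dots,x_m)\in K^m$, let $M(x)$ be obtained from $X_1\oplus\cdots\oplus X_m$ by taking $P=k$, with $1\mapsto x$. Its length is $1+\sum_d(d+1)=\binom{m+2}{2}$.

Call $x$ \emph{admissible} if each nonzero $x_d$ is the product of $z_d$ and some distinct variables $z_c$ for which $c<d$ and $x_c=0$. For instance, $(z_1,\dots,z_m)$ is admissible. Let $x\neq0$ be admissible, and let $d$ be the largest index with $x_d\neq0$. Then
$$y=(x_1,\dots,x_{d-1},\,0,\,z_{d+1}x_d,\dots,z_mx_d)$$
is admissible. Passing from $x$ to $y$ lowers the integer $\sum_{x_c\neq0}2^{m-c}$ by exactly one. Starting from $(z_1,\dots,z_m)$, we can therefore take $2^m-1$ such steps. It remains to show that $M(y)$ is a proper degeneration of $M(x)$.

Let $\iota:X_d\to M(x)$ have component $0$ in $X_c$ for $c<d$, component $1$ in $X_d$, and component $-z_c$ in $X_c$ for $c>d$. It is injective. Projection along its image adds $z_c$ times the $d$th coordinate to the $c$th coordinate, for each $c>d$. Hence $X_d\oplus\Coker(\iota)\cong M(y)$. By (\ref{extlattice}) and (\ref{RZ}), $M(y)$ is a degeneration of $M(x)$.

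Suppose that $M(y)\cong M(x)$. By (\ref{main}), $\iota$ has a retraction, with components $r_c\in K_{d-c}$. Since $r_c=0$ for $c>d$, we have $r_d=1$. The first space of the triple $X_d$ is zero, so the retraction kills $x$. Thus
$$x_d=-\sum_{c<d}r_cx_c.$$
The right side is a $k$-linear combination of monomials of degree at most $d<p$, each divisible by some $z_c$ with $c<d$ and $x_c\neq0$. The monomial $x_d$ is divisible by no such $z_c$. This is a contradiction.
\end{proof}

\begin{problem}
The best possible bound in (\ref{chains}) lies between $2^{\sqrt{2n}-O(1)}$ and $4^{n-1}$. Is it exponential in $n$?
\end{problem}

\section{Semiprimary rings}

A finitely presented module over a semiprimary ring need not have finite length. To reach such modules, and for the applications in \S\ref{roth}, we recast (\ref{main}) in terms of derivations. A \emph{derivation} of a ring $S$ into a bimodule $V$ is an additive map $\partial:S\to V$ with $\partial(ab)=(\partial a)b+a\,\partial b$. Its kernel is a subring of $S$.

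\begin{theorem}\label{derivation}
Let $S$ be a semiprimary ring, and let $\partial:S\to V$ be a derivation into any $S$-bimodule. Let $e\in S$ be an idempotent with $\partial e=0$, and put $f=1-e$. Let $g$ be a unit of $S$ such that $c=g^{-1}\partial g$ lies in $eVf$. Then $c=\partial y$ for some $y\in eSf$.
\end{theorem}

We prepare for the proof with three lemmas. Suppose that a ring $T$ contains idempotents $e$ and $f=1-e$, and elements $i\in Te$ and $j\in fT$ with $ji=0$. Left multiplication gives a complex of projective right $T$-modules
$$\mathcal C(T):\qquad 0\to eT\xrightarrow{\ i\ }T\xrightarrow{\ j\ }fT\to0.$$
We use the same notation for quotients of $T$, and for subrings containing $e$, $i$ and $j$.

\begin{lemma}\label{nakayama}
If $I$ is a nilpotent ideal of $T$ and $\mathcal C(T/I)$ is exact, then $\mathcal C(T)$ is exact.
\end{lemma}

\begin{proof}
By Nakayama's lemma $j$ is surjective, so its kernel is a direct summand of $T$. The map $eT\to\Ker(j)$ of finitely generated projective modules is bijective modulo $I$, and is therefore bijective.
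\end{proof}

\begin{lemma}\label{semisimple}
Let $T$ be semisimple, and let $T'$ be the kernel of a derivation $\partial:T\to W$. Then $T'$ is semiprimary. If $e,i,j\in T'$ and $\mathcal C(T)$ is exact, then $\mathcal C(T')$ is exact.
\end{lemma}

\begin{proof}
Let $R$ be the ring of additive endomorphisms of $T$ generated by the right multiplications and by the maps $\lambda\partial$, where $\lambda:W\to T$ is left $T$-linear. Let $X$ denote $T$, viewed as an $R$-module. Its submodules are right ideals, so it has finite length.

Any endomorphism of $X$ is left multiplication by some $a\in T$. We have
$$\lambda\partial(as)-a\,\lambda\partial(s)=\lambda\bigl((\partial a)s\bigr).$$
The maps $\lambda$ separate the elements of $W$, since $W$ is a projective left $T$-module. So $a$ defines an endomorphism of $X$ if and only if $\partial a=0$. Thus $T'=\End_R(X)$, which is semiprimary.

Under the further hypotheses, $\mathcal C(T)$ is an exact sequence of $R$-modules $0\to eX\to X\to fX\to0$. As $X=eX\oplus fX$, it splits by (\ref{main}). Applying $\Hom_R(X,-)$, we find that $\mathcal C(T')$ is exact.
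\end{proof}

If $T$ is semiprimary and $T/J(T)\cong\prod_\nu\Mat_{n_\nu}(D_\nu)$, where the $D_\nu$ are division rings, put $w(T)=\sum_\nu n_\nu^2$.

\begin{lemma}\label{weight}
Let $T'$ be a semiprimary subring of a semisimple ring $T$. Then $w(T')\leq w(T)$. If equality holds, $T'$ is semisimple.
\end{lemma}

\begin{proof}
Write $T=\prod_\nu\End_{D_\nu}(U_\nu)$, where $U_\nu$ is a right $D_\nu$-space of dimension $n_\nu$. Choose a composition series of each $U_\nu$ as a $(T',D_\nu)$-bimodule. A factor $U$ is killed by the nilpotent ideal $J(T')$, and exactly one simple component $\Mat_m(\Delta)$ of $T'/J(T')$ acts nontrivially on it. The matrix units show that $\dim U\geq m$. Every simple component arises in this way, because the elements of $T'$ which kill all the factors form a nilpotent ideal. Hence
$$w(T')\ \leq\ \sum_U(\dim U)^2\ \leq\ \sum_\nu n_\nu^2.$$
If equality holds, each $U_\nu$ is a simple bimodule, and so $J(T')=0$.
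\end{proof}

\begin{proof}[Proof (of \ref{derivation})]
Let $S'=\Ker\partial$, and put $i=ge$ and $j=fg^{-1}$. Then $\partial i=gce=0$ and $\partial j=-fcg^{-1}=0$, so $e,i,j\in S'$. The complex $\mathcal C(S)$ is exact, since $g$ is a unit. We claim that $\mathcal C(S')$ is exact.

We construct semiprimary subrings $S=S_0\supset S_1\supset\cdots$ containing $S'$, and $S_k$-sub-bimodules $V_k\subset V$, such that $\partial S_k\subset V_k$ and $\mathcal C(S_k)$ is exact. Let $V_0=V$. Given $S_k$ and $V_k$, write $J_k=J(S_k)$ and put
$$V_{k+1}=J_kV_k+V_kJ_k,\qquad S_{k+1}=\{s\in S_k:\partial s\in V_{k+1}\}.$$
For $s\in S_k$ and $a\in J_k$, we have $s\,\partial a=\partial(sa)-(\partial s)a$ and $(\partial a)s=\partial(as)-a\,\partial s$. Hence $H=V_{k+1}+\partial J_k$ is a sub-bimodule of $V_k$, and $\partial$ induces a derivation
$$\bar\partial:S_k/J_k\to V_k/H.$$
An element $s\in S_k$ has $\partial s\in H$ exactly when $s\in S_{k+1}+J_k$. So
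$$\Ker\bar\partial\ \cong\ S_{k+1}/(S_{k+1}\cap J_k).$$
By (\ref{semisimple}) and (\ref{nakayama}), $S_{k+1}$ is semiprimary and $\mathcal C(S_{k+1})$ is exact. This completes the construction.

By (\ref{weight}), $w(S_{k+1})\leq w(S_k)$, and equality implies $J_{k+1}=S_{k+1}\cap J_k$. So there is a $k$ such that $J_l\subset J_k$ for all $l\geq k$. Then
$$V_{k+r}\ \subset\ \sum_{a+b=r}J_k^a\,V_k\,J_k^b,$$
which is zero for large $r$. For such $r$ we have $S_{k+r}=S'$. This proves the claim.

In particular, there is an $s\in S'f$ with $js=f$. Then $g^{-1}s=f-y$ for some $y\in eSf$. Since $cf=c$ and $cy=0$,
$$0=\partial s=gc(f-y)-g\,\partial y=g(c-\partial y).\qedhere$$
\end{proof}

\begin{corollary}\label{fp}
Over a semiprimary ring, every apparently split sequence of finitely presented modules is split.
\end{corollary}

\begin{proof}
We pass to presentation matrices, as in \cite{Gu1}. Let the sequence be $0\to A\to B\to C\to0$. Choose maps $a:P_1\to P_0$ and $b:Q_1\to Q_0$ of finitely generated projective modules, with cokernels $A$ and $C$. Put $G_\nu=P_\nu\oplus Q_\nu$. By the horseshoe lemma, $B$ is the cokernel of a map $\left(\begin{smallmatrix}a&c\\0&b\end{smallmatrix}\right):G_1\to G_0$, compatibly with the given sequence.

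A map of finitely generated projectives is isomorphic to the direct sum of a minimal presentation of its cokernel, an identity map, and a map $P\to0$. By Krull--Schmidt, it is thus determined up to isomorphism by its source, target and cokernel. So, with $x=\left(\begin{smallmatrix}a&0\\0&b\end{smallmatrix}\right)$, there are automorphisms $g_\nu$ of $G_\nu$ such that $xg_1=g_0\left(\begin{smallmatrix}a&c\\0&b\end{smallmatrix}\right)$.

Apply (\ref{derivation}) to $S=\End(G_0)\times\End(G_1)$ and $V=\Hom(G_1,G_0)$, with $\partial(s_0,s_1)=xs_1-s_0x$, and with $e$ the pair of projections onto $P_0$ and $P_1$. We obtain maps $y_\nu:Q_\nu\to P_\nu$ with $c=ay_1-y_0b$. Then $(1,y_0):G_0\to P_0$ induces a retraction $B\to A$.
\end{proof}

By (\ref{ex1}), this corollary fails for semiperfect rings. We do not know the answer in the intermediate case:

\begin{problem}
Do (\ref{derivation}) and (\ref{fp}) hold for left or right perfect rings?
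\end{problem}

\section{Application to Roth's theorems}\label{roth}

In this section $S$ is any semiprimary ring.

\begin{theorem}\label{bimodule}
Let $V$ be an $S$-bimodule, and let $A$, $B$, $C$ be matrices over $V$ of sizes $m\times m$, $l\times l$, $m\times l$. The equation $AX-XB=C$ has a solution $X$ with entries in $S$ if and only if there is an invertible matrix $P$ over $S$ such that
$$\begin{pmatrix}A&0\\0&B\end{pmatrix}P=P\begin{pmatrix}A&C\\0&B\end{pmatrix}.$$
\end{theorem}

\begin{proof}
Given $X$, take $P=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$. Conversely, suppose that $P$ is given. Let $x=\left(\begin{smallmatrix}A&0\\0&B\end{smallmatrix}\right)$, and define $\partial:\Mat_{m+l}(S)\to\Mat_{m+l}(V)$ by $\partial s=xs-sx$. Then $P^{-1}\partial P=\left(\begin{smallmatrix}0&C\\0&0\end{smallmatrix}\right)$. By (\ref{derivation}), with $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, this equals $\partial\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)$ for some $X$. That is, $C=AX-XB$.
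\end{proof}

For a ring endomorphism $\sigma$ of $S$, let $X^\sigma$ be the result of applying $\sigma$ to the entries of a matrix $X$. Consider unknown matrices $X_1,\dots,X_r$ over $S$, where $X_a$ has size $m_a\times l_a$, and a system of equations
\begin{equation}\tag{$*$}
A_\nu X_{\nu'}^{\sigma_\nu}-X_{\nu''}^{\tau_\nu}B_\nu=C_\nu\qquad(\nu\in I).
\end{equation}
Here $I$ is any index set, $\nu'$ and $\nu''$ lie in $\{1,\dots,r\}$, the $\sigma_\nu$ and $\tau_\nu$ are ring endomorphisms of $S$, and the coefficients are matrices over $S$ of compatible sizes.

\begin{theorem}\label{systems}
The system $(*)$ is solvable if and only if there are invertible matrices $P_1,\dots,P_r$ over $S$, with $P_a$ of size $m_a+l_a$, such that
$$\begin{pmatrix}A_\nu&0\\0&B_\nu\end{pmatrix}P_{\nu'}^{\sigma_\nu}=P_{\nu''}^{\tau_\nu}\begin{pmatrix}A_\nu&C_\nu\\0&B_\nu\end{pmatrix}\qquad(\nu\in I).$$
\end{theorem}

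\begin{proof}
Given a solution, take $P_a=\left(\begin{smallmatrix}1&X_a\\0&1\end{smallmatrix}\right)$. For the converse, consider the semiprimary ring $T=\prod_a\Mat_{m_a+l_a}(S)$. Let $V_\nu$ be the group of matrices over $S$ with $m_{\nu''}+l_{\nu''}$ rows and $m_{\nu'}+l_{\nu'}$ columns. Make it a $T$-bimodule by letting $(s_a)$ act on the left as $s_{\nu''}^{\tau_\nu}$ and on the right as $s_{\nu'}^{\sigma_\nu}$.

Let $x,c\in\prod_\nu V_\nu$ have components $\left(\begin{smallmatrix}A_\nu&0\\0&B_\nu\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&C_\nu\\0&0\end{smallmatrix}\right)$, and put $\partial s=xs-sx$. The hypothesis says that $g=(P_a)$ satisfies $\partial g=gc$. Apply (\ref{derivation}), with every component of $e$ equal to $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. The upper right blocks of the resulting element $y$ solve $(*)$.
\end{proof}

Taking one untwisted equation, in one or two unknowns, we get:

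\begin{corollary}
Roth's similarity theorem and Roth's equivalence theorem hold over every semiprimary ring, and in particular over every left or right artinian ring.
\end{corollary}

\begin{remark}
Theorems 1 and 2 of \cite{DFKS} also allow the unknowns to be transposed by means of an anti-automorphism, in characteristic other than $2$. They are deduced from Lemma 1 of that paper, and finite dimension over the center is used only in that lemma. The lemma is a special case of (\ref{systems}). So the hypothesis of finite dimension over the center can be dropped from both theorems.
\end{remark}

\end{document}
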